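\documentclass[11pt]{amsart}
\usepackage[a4paper,width=16cm]{geometry}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{On the Growth of Positive Harmonic Functions along the Normal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u$ be a positive harmonic function in a half-space or a ball of $\R^n$, with boundary measure $\mu$, and let $\alpha\in(-1,n-1]$. A theorem of Logunov says that $t^\alpha u$ has a finite limit along the normal at a boundary point $x$, where $t$ is the distance to $x$, if and only if $r^{\alpha+1-n}\mu(B_r(x))$ has a finite limit as $r\to+0$. We give a one-page proof. It uses only dominated convergence, the binomial series and the Weierstrass approximation theorem, and it treats all $\alpha$ at once. An explicit barrier then carries the theorem over to smooth domains and elliptic operators with H\"older coefficients, in the same range of $\alpha$ and without estimates of the Green function.
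\end{abstract}

\section{Introduction}\label{intro}

Let $n\ge2$ and $\kappa_n:=\Gamma(n/2)\pi^{-n/2}$. A positive harmonic function $u$ in the half-space $\R^n_+=\{(x,t):x\in\R^{n-1},\ t>0\}$ can be written in exactly one way as
\begin{equation}\label{rep}
u(x,t)=Ct+\kappa_n\int_{\R^{n-1}}\frac{t\,d\mu(\xi)}{(t^2+|x-\xi|^2)^{n/2}},
\end{equation}
where $C\ge0$ and $\mu$ is a non-negative measure with $\int(1+|\xi|^2)^{-n/2}d\mu<\infty$ (see \cite{Ru}). This $\mu$ is the \emph{boundary measure} of $u$. We write $B_r(x)$ for the open ball of radius $r$ centered at $x$, and $B_r:=B_r(0)$. Our purpose is to give a short proof of the following result of Logunov \cite[Theorem 1.4]{Log}, with the endpoint $\alpha=n-1$ included.

\begin{theorem}\label{main}
For $\alpha\in(-1,n-1]$ the two conditions below are equivalent:
\begin{enumerate}[(i)]
\item $t^\alpha u(0,t)$ has a finite limit $a$ as $t\to+0$;
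\item $r^{\alpha+1-n}\mu(B_r)$ has a finite limit $b$ as $r\to+0$.
\end{enumerate}
When they hold,
\begin{equation}\label{const}
a=b\,\pi^{-n/2}\,\Gamma\Big(\frac{n-\alpha+1}{2}\Big)\Gamma\Big(\frac{\alpha+1}{2}\Big).
\end{equation}
\end{theorem}

\begin{corollary}\label{ball}
Let $u$ be positive and harmonic in the unit ball of $\R^n$, let $\mu$ be its boundary measure, and let $|x|=1$. Then Theorem \ref{main} holds with $u((1-t)x)$ in place of $u(0,t)$ and $B_r(x)$ in place of $B_r$.
\end{corollary}

The difficult implication is (i)$\Rightarrow$(ii). For $\alpha=0$ it is the converse of the Fatou theorem, due to Loomis \cite{Loo} for $n=2$ and to Rudin \cite{Ru} in general. Rudin used the Wiener Tauberian theorem. So do Logunov, who refers the case $\alpha=n-1$ to the Beurling minimal principle, and Sarkar \cite{Sa}, who considers more general kernels. Ramey and Ullrich \cite{RU} approach the converse of the Fatou theorem through normal families.

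There is also an older route. As a function of $t^2$, the integral in \eqref{rep} at $x=0$ is $t$ times a generalized Stieltjes transform. Theorem \ref{main} is therefore a form of the Tauberian theorem of Hardy and Littlewood \cite{HL} and Karamata \cite{Ka2} for that transform; see \cite[Theorem 1.7.4]{BGT}. The standard proof of the latter writes the transform as an iterated Laplace transform and removes the two layers one at a time, using Karamata's theorem and the monotone density theorem. Karamata's theorem is in turn proved by showing that the rescaled measures converge to an explicit limit, either by polynomial approximation \cite{Ka1} or by the continuity theorem for Laplace transforms \cite[XIII.5]{Fe}.

Our proof descends from Karamata's. The use of polynomials is his idea, raising the exponent of a kernel by differentiation goes back to Hardy and Littlewood, and a monotonicity argument like our last step also ends the proof in \cite{Log}. The saving comes from two choices. We take polynomials in $t^2/(t^2+|\xi|^2)$, which are produced by the dilates of the Poisson kernel itself, so no auxiliary transform appears. We also prove only that limits \emph{exist}, and leave the value of $b$ to the easy implication. As a result we need no Tauberian theorem, no compactness argument, no uniqueness theorem and no limit measure, and the cases $a=0$ and $\alpha=n-1$ require no separate treatment.

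We also consider a bounded $C^{2,\theta}$-smooth domain $\Omega\subset\R^n$, $0<\theta<1$, and an operator
\[
L=\sum_{i,j}a_{ij}\partial_i\partial_j+\sum_i b_i\partial_i+c
\]
with coefficients in $C^\theta(\overline\Omega)$, where $c\le0$ and the matrix $A=(a_{ij})$ is symmetric and uniformly positive definite. Let $dS$ be the surface measure on $\partial\Omega$. The boundary measure is defined in this setting by the following classical facts (see \cite{An,HS1,HS2}), which are also the starting point of \cite{Log}. There is a continuous kernel $P\ge0$ on $\partial\Omega\times\Omega$ such that $\int P(\xi,\cdot)f(\xi)\,dS(\xi)$ solves the Dirichlet problem for $L$ with data $f$, for every $f\in C(\partial\Omega)$. Every positive solution of $Lu=0$ has the form
\begin{equation}\label{repL}
u(y)=\int_{\partial\Omega}P(\xi,y)\,d\mu(\xi)
\end{equation}
with a unique finite measure $\mu\ge0$, its boundary measure.

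An extension of Theorem \ref{main} to this setting is stated in \cite[Theorem 5.12]{Log}. It rests there on the Green function comparisons of Hueber and Sieveking \cite{HS1,HS2}, and the introduction of that paper sets the range $\alpha\in(-1,0)$ aside. We obtain it for all $\alpha\in(-1,n-1]$ from the maximum principle. The idea of enclosing the Poisson kernel between explicit sub- and supersolutions is Serrin's \cite{Se}.

Section \ref{proof} contains the complete proof of Theorem \ref{main} and Corollary \ref{ball}. The other two sections serve only the extension: in Section \ref{kernel} we estimate $P$, and in Section \ref{appl} we apply the estimate.

\section{Proof of Theorem \ref{main}}\label{proof}

Put $\beta:=n-1-\alpha\ge0$. If we drop from \eqref{rep} the term $Ct$ and the part of $\mu$ outside $B_1$, then $u(0,t)$ changes by $O(t)=o(t^{-\alpha})$. Hence we may assume that $\mu$ is finite, and we have to compare $t^\alpha v(t)$ with $M(r)$, where
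\begin{equation}\label{vM}
v(t):=\kappa_n\int\frac{t\,d\mu(\xi)}{(t^2+|\xi|^2)^{n/2}},\qquad M(r):=r^{-\beta}\mu(B_r).
\end{equation}
Only $|\xi|$ enters these formulas, so we allow $\mu$ to be any finite non-negative measure on $\R^n$.

\medskip\noindent{\bf (ii) $\Longrightarrow$ (i).}
For $q>0$ we have $(t^2+|\xi|^2)^{-q}=2q\int_{|\xi|}^\infty r(t^2+r^2)^{-q-1}dr$. Fubini's theorem and the substitution $r\mapsto tr$ give
\begin{equation}\label{fub}
\int\frac{d\mu(\xi)}{(t^2+|\xi|^2)^{q}}=2q\,t^{\beta-2q}\int_0^\infty M(tr)\,\frac{r^{\beta+1}\,dr}{(1+r^2)^{q+1}}.
\end{equation}
By (ii) and the finiteness of $\mu$, the function $M$ is bounded on $(0,\infty)$. Take $q=n/2$. Since $\beta<n$, dominated convergence yields
\[
t^\alpha v(t)\to b\,n\kappa_n\int_0^\infty\frac{r^{n-\alpha}\,dr}{(1+r^2)^{n/2+1}}
=b\,\frac{n\kappa_n}{2}\,\mathrm B\Big(\frac{n-\alpha+1}2,\frac{\alpha+1}2\Big).
\]
This is (i) together with \eqref{const}.

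\medskip\noindent{\bf (i) $\Longrightarrow$ (ii).}
For $g\in C[0,1]$ set
\[
I_t(g):=t^{-\beta}\int z_t^{n/2}\,g(z_t)\,d\mu,\qquad\text{where } z_t(\xi):=\frac{t^2}{t^2+|\xi|^2}.
\]
Let $V$ be the linear space of those $g$ for which $I_t(g)$ has a finite limit as $t\to+0$. As $I_t(1)=t^\alpha v(t)/\kappa_n$, condition (i) says that $1\in V$. As $|I_t(g)|\le I_t(1)\max|g|$, the space $V$ is closed under uniform convergence. We claim that $V=C[0,1]$.

For $h>0$ let $g_h(z):=(1+hz)^{-n/2}$ and $s:=t\sqrt{1+h}$. Then $z_t/(1+hz_t)=z_s/(1+h)$, so
\[
I_t(g_h)=(1+h)^{(\beta-n)/2}I_s(1),
\]
and $g_h\in V$. If $1,z,\dots,z^{k-1}\in V$, then $V$ contains
\[
h^{-k}\Big(g_h(z)-\sum_{j<k}\binom{-n/2}{j}h^jz^j\Big),
\]
which tends to $\binom{-n/2}{k}z^k$ uniformly on $[0,1]$ as $h\to+0$. The binomial coefficient is not zero, so $z^k\in V$. Thus $V$ contains all polynomials, and the claim follows from the Weierstrass theorem.

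Given $\lambda>1$, choose $g\in C[0,1]$ so that $z^{n/2}g(z)$ takes values in $[0,1]$, equals $1$ for $z\ge\frac12$, and vanishes for $z\le\frac1{1+\lambda^2}$. Then $z_t^{n/2}g(z_t)$ equals $1$ on $B_t$ and vanishes outside $B_{\lambda t}$, whence $M(t)\le I_t(g)\le\lambda^\beta M(\lambda t)$. Since $g\in V$,
\[
\limsup_{r\to+0}M(r)\le\lim_{t\to+0}I_t(g)\le\lambda^\beta\liminf_{r\to+0}M(r),
\]
and the middle term is finite. Letting $\lambda\to1$ we obtain (ii). \qed

\begin{proof}[Proof of Corollary \ref{ball}]
In the ball, $u(y)=\frac{\kappa_n}2\int(1-|y|^2)|y-\xi|^{-n}d\mu(\xi)$. For $y=(1-t)x$ and $|\xi|=1$ we have $|y-\xi|^2=t^2+(1-t)|\xi-x|^2$. Define $v$ by \eqref{vM} with the origin moved to $x$. Then
\[
u((1-t)x)=(1-t/2)(1-t)^{(1-n)/2}\,v\big(t/\sqrt{1-t}\,\big),
\]
so $t^\alpha u((1-t)x)\to a$ if and only if $t^\alpha v(t)\to a$.
\end{proof}

\section{Pointwise estimate of the $L$-Poisson kernel}\label{kernel}

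Let $\Omega$, $L$, $P$ be as in Section \ref{intro}. Write $d(y)$ for the distance from $y$ to $\partial\Omega$, and let $\Omega_\delta:=\{y\in\Omega:d(y)<\delta\}$. For $\xi\in\partial\Omega$ put
\[
\rho=\rho(\xi,y):=\langle A(\xi)^{-1}(y-\xi),y-\xi\rangle^{1/2},\qquad
H_s(\xi,y):=d(y)^{1-s}\rho^{2s-n},\qquad
Q:=\frac{\kappa_nH_0}{\sqrt{\det A(\xi)}}.
\]
Below, $C$ and the constants in $O(\cdot)$ depend only on $\Omega$, $L$ and $\varepsilon$. Note that $\rho$ is comparable to $|y-\xi|$, so that $d\le C\rho$ and $\rho\le C$.

\begin{theorem}\label{est}
For every $\varepsilon\in(0,\theta]$ there are $\delta,N>0$ such that $|P-Q|\le NH_\varepsilon$ on $\partial\Omega\times\Omega_\delta$.
\end{theorem}

\begin{proof}
\emph{Step 1: the barrier.} Near $\partial\Omega$ we have $|\nabla d|=1$, and $d$ agrees there with a compactly supported $C^2$ function on $\R^n$ vanishing on $\partial\Omega$ (see \cite[Lemma 14.16]{GT}). By Taylor's formula,
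\[
\langle\nabla d(y),y-\xi\rangle-d(y)=O(\rho^2).
\]
Fix $\xi$ and $s\in\{0,\varepsilon\}$, and write $H_s=FG$ with $F=d^{1-s}$, $G=\rho^m$, $m=2s-n$. All derivatives are taken in $y$. We have
\[
A(\xi)\nabla G=m\rho^{m-2}(y-\xi),\qquad \sum a_{ij}(\xi)\partial_i\partial_jG=m(m+n-2)\rho^{m-2},
\]
and $m+n-2=-2(1-s)$. Therefore
\[
F\sum a_{ij}(\xi)\partial_i\partial_jG+2\langle\nabla F,A(\xi)\nabla G\rangle
=2(1-s)m\,d^{-s}\rho^{m-2}\big(\langle\nabla d,y-\xi\rangle-d\big)=O(d^{-s}\rho^m).
\]
Replacing $A(\xi)$ by $A(y)=A(\xi)+O(\rho^\varepsilon)$ changes the left side by $O(d^{-s}\rho^{m-1+\varepsilon})$. The lower order terms of $LH_s$ are $O(d^{-s}\rho^m)$. Adding the remaining term $G\sum a_{ij}(y)\partial_i\partial_jF$, we get
\[
LH_s=-s(1-s)\langle A(y)\nabla d,\nabla d\rangle\,d^{-1-s}\rho^{m}+O(d^{-s}\rho^{m-1+\varepsilon}).
\]
For $s=0$ this gives $|LQ|\le C\rho^{\varepsilon-n-1}$. For $s=\varepsilon$ the ratio of the error to the main term is $O(d\rho^{\varepsilon-1})=O(d^\varepsilon)$. So for a small $\delta$,
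\[
LH_\varepsilon\le-C^{-1}d^{-1-\varepsilon}\rho^{2\varepsilon-n}\le-C^{-2}\rho^{\varepsilon-n-1}\quad\text{in }\Omega_\delta.
\]
On the compact set $\partial\Omega\times\{y\in\Omega:d(y)=\delta\}$ the functions $P$, $Q$, $H_\varepsilon$ are continuous and $H_\varepsilon>0$. Hence there is $N$ such that, for all $\xi\in\partial\Omega$,
\begin{equation}\label{bar}
L(NH_\varepsilon\pm Q)\le0\ \text{ in }\Omega_\delta,\qquad |P-Q|\le NH_\varepsilon\ \text{ where }d=\delta.
\end{equation}

\emph{Step 2: boundary values.} We check that, for $f\in C(\partial\Omega)$ and $x\in\partial\Omega$,
\begin{equation}\label{bv}
\int Q(\xi,y)f(\xi)\,dS(\xi)\to f(x)\quad\text{as }y\to x.
\end{equation}
Let $x'$ be the boundary point nearest to $y$, and let $t=d(y)$. Then $Q\le Ct(t+|\xi-x'|)^{-n}$, so the integral outside a fixed small neighborhood of $x$ is $O(t)$. Inside it, view $\partial\Omega$ as a graph over the tangent plane at $x'$ and dilate by $1/t$ about $x'$. By dominated convergence the integral tends to
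\[
f(x)\,\frac{\kappa_n}{\sqrt{\det A(x)}}\int_T\frac{d\zeta}{|A(x)^{-1/2}(\nu-\zeta)|^{n}},
\]
where $\nu$ is the inner unit normal at $x$ and $T=\nu^\perp$. The map $A(x)^{-1/2}$ multiplies the product of the area element of $T$ and the height of $\nu$ above $T$ by $(\det A(x))^{-1/2}$. It therefore turns the factor after $f(x)$ into the total mass of the Poisson kernel of a half-space, which is $1$.

\emph{Step 3: comparison.} For a continuous $f\ge0$ consider
\[
W_\pm(y):=\int\big(NH_\varepsilon\pm(Q-P)\big)(\xi,y)\,f(\xi)\,dS(\xi).
\]
By \eqref{bar}, $LW_\pm\le0$ in $\Omega_\delta$ and $W_\pm\ge0$ where $d=\delta$. By \eqref{bv}, the definition of $P$ and the inequality $H_\varepsilon\ge0$, we have $\liminf W_\pm\ge0$ at every point of $\partial\Omega$. The weak maximum principle gives $W_\pm\ge0$ in $\Omega_\delta$. Since $f\ge0$ is arbitrary and the kernels are continuous in $\xi$, the theorem follows.
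\end{proof}

\section{Application of the estimate to growth along the normal}\label{appl}

\begin{theorem}\label{ell}
Suppose that $0\in\partial\Omega$ and that $A(0)$ is the identity matrix. Let $\nu$ be the inner unit normal at $0$, and let $u$ be a positive solution of $Lu=0$ in $\Omega$ with boundary measure $\mu$. Then, for every $\alpha\in(-1,n-1]$, Theorem \ref{main} holds with $u(t\nu)$ in place of $u(0,t)$.
\end{theorem}

\begin{proof}
Define $\beta$, $v$, $M$ as in Section \ref{proof}, and fix $\varepsilon\in(0,\theta]$ with $2\varepsilon<1+\alpha$. Let $t$ be small, $\xi\in\partial\Omega$ and $R:=(t^2+|\xi|^2)^{1/2}$. We have $d(t\nu)=t$, $\langle\xi,\nu\rangle=O(|\xi|^2)$ and $A(\xi)=A(0)+O(|\xi|^\varepsilon)$. Hence $\rho(\xi,t\nu)$ is comparable to $R$, and $Q(\xi,t\nu)=\kappa_ntR^{-n}(1+O(R^\varepsilon))$. As $t\le R$, Theorem \ref{est} gives
\begin{equation}\label{normal}
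|P(\xi,t\nu)-\kappa_ntR^{-n}|\le Ct^{1-\varepsilon}R^{2\varepsilon-n}.
\end{equation}

Each of the conditions (i), (ii) forces $M$ to be bounded near $0$, and hence on $(0,\infty)$. For (ii) this is clear. For (i), note that \eqref{normal} gives $P(\xi,t\nu)\ge C^{-1}t^{1-n}$ when $|\xi|<t$ and $t$ is small, so $M(t)\le Ct^\alpha u(t\nu)$ by \eqref{repL}.

Now integrate \eqref{normal} against $\mu$ and use \eqref{fub} with $q=n/2-\varepsilon$. Our choice of $\varepsilon$ means that $2q>\beta$, so $r^{\beta+1}(1+r^2)^{-q-1}$ is integrable on $(0,\infty)$. Under either condition we obtain
\[
t^\alpha|u(t\nu)-v(t)|\le \mathrm{const}\cdot t^{\varepsilon}\sup M\to0\qquad(t\to+0).
\]
It remains to apply the result of Section \ref{proof} to $v$.
\end{proof}

\end{document}
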